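\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\NM}{\mathcal{N}_M}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the endpoint criterion for N-S]{A short proof of the $L^\infty_t(L^3_x)$ Navier-Stokes regularity criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Escauriaza, Seregin and \v Sver\'ak that a strong solution of the three-dimensional Navier-Stokes equations cannot blow up while its $L^3$ norm stays bounded. There are two tools, both proved here. The first is a pointwise bound, obtained from Duhamel's formula by a first-time argument, which takes the place of partial regularity theory and of profile decompositions. The second is a one-page proof of backward uniqueness in a half-space. It uses a single Carleman inequality, with a quadratic weight on a ball whose radius is the large parameter.
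\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the Cauchy problem for the Navier-Stokes system in $\R^3$,
$$
(NS)\qquad
\left\{\begin{array}{l}
\partial_t u=\Delta u-\nabla\cdot(u\otimes u)-\nabla\pi,\\
\nabla\cdot u=0,\qquad u|_{t=0}=u_0 .
\end{array}\right.
$$
The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ preserves $(NS)$ and the norms of $L^p_t(L^q_x)$ with $2/p+3/q=1$. When $q>3$, finiteness of such a norm rules out blow-up, by classical arguments going back to Leray \cite{leray} and Serrin \cite{serrin}, among others. These arguments use the smallness of the norm on short time intervals, which is lost when $q=3$. That case was settled by Escauriaza, Seregin and \v Sver\'ak \cite{ess}. In terms of strong solutions, their theorem says that if $u_0\in L^3$ and the life span $T^*$ is finite, then $\sup_{t<T^*}\|u(t)\|_{L^3}=\infty$.

The proof in \cite{ess} magnifies the solution near a singularity and obtains a nonzero limit which vanishes at the final time. It relies on suitable weak solutions and the $\varepsilon$-regularity theory of Caffarelli, Kohn and Nirenberg \cite{ckn}. The limit is then excluded by a backward uniqueness theorem (see also \cite{ess2}), proved with two Carleman inequalities, and by a unique continuation theorem. Kenig and Koch \cite{kk} in $\dot H^{1/2}$, and Gallagher, Koch and Planchon \cite{gkp} in $L^3$, replaced the magnification by the construction of a critical element through profile decompositions, and kept the last part of the argument. Seregin \cite{seregin} showed that the $L^3$ norm actually tends to infinity. Tao \cite{tao} found a quantitative proof without compactness, based on Littlewood-Paley theory, local enstrophy estimates and two Carleman inequalities; see also Barker and Prange \cite{bp}.

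Our purpose is to prove the criterion, exactly as it is stated in \cite[Theorem 4]{gkp}, with much less. We keep the outline of \cite{ess} and proceed in three steps.
\begin{itemize}
\item We show that if a solution bounded in $L^3$ is large at a point, then its average at a fixed scale was large at a bounded distance from that point (Theorem \ref{thm:conc}). The closest earlier statement is the back propagation in \cite[Proposition 3.1]{tao}, and the idea of a boundary which recedes at an integrable speed is taken from \cite{taoloc,tao}. Here the proof reduces to examining the first time at which one explicit function reaches the value $1$.
\item We prove backward uniqueness in a half-space for bounded solutions (Theorem \ref{thm:bu}), a case of the theorem in \cite{ess}. Wu and Zhang \cite{wz} and Wu and Wang \cite{ww}, treating variable coefficients and cones, had already merged the two Carleman weights into one. Their weight is the sum of a Gaussian term and a term homogeneous of fractional degree in $x$, and they finish with unique continuation. We use a paraboloid over a large ball tangent to the boundary. The computation then takes a few lines, and no decay estimate or unique continuation is needed.
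\item We take a weak limit of rescaled solutions. Theorem \ref{thm:conc} shows both that the limit is nonzero and that it is regular far from the origin. Theorem \ref{thm:bu} and spatial analyticity show that it is zero. The use of analyticity at this point follows Dong and Du \cite{dd}.
\end{itemize}
To our knowledge the proofs of the first two steps are new. The only result on $(NS)$ that we quote is the classical local theory in $L^3$. The pressure, the local energy inequality and weak solutions play no role, and we never need to know that the limit solves $(NS)$ in the whole space. We do not address the refinements in \cite{seregin,tao}, or the results of \cite{gkp} on profiles and minimal data.

Section \ref{sec:prelim} contains the notation and two standard estimates. Sections \ref{sec:conc}, \ref{sec:bu} and \ref{sec:main} carry out the three steps in order. The appendix recalls the proof of analyticity.

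\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\R^3)$, $B(x,r)$ for a closed ball, and $\P$ for the projection onto divergence-free fields. Let $G_s$ and $K_s$ be the kernels of $e^{s\Delta}$ and $e^{s\Delta}\P\nabla\cdot$. The latter satisfies the classical bounds (see \cite{lr})
\begin{equation}\label{kernel}
|\nabla^kK_s(y)|\le C_k\,(|y|+\sqrt s)^{-4-k},\qquad k\ge0 .
\end{equation}
Strong solutions are solutions of Duhamel's formula
\begin{equation}\label{duhamel}
u(t)=e^{(t-t')\Delta}u(t')-\int_{t'}^tK_{t-s}*(u\otimes u)(s)\,ds,\qquad t'<t .
\end{equation}
For every divergence-free $u_0\in L^3$ there is a unique maximal solution $NS(u_0)\in C([0,T^*(u_0));L^3)$ with initial value $u_0$. It is smooth for $t>0$, and bounded on $\R^3\times J$ for every compact $J\subset(0,T^*(u_0))$. See \cite{kato,lr}, and \cite{flt} for uniqueness.

\begin{definition}
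Let $M>0$ and let $I$ be an interval. We denote by $\NM(I)$ the set of smooth divergence-free fields $u\in C(I;L^3)$ which satisfy \eqref{duhamel} in $I$, are bounded on $\R^3\times J$ for every compact $J\subset I$, and obey $\|u(t)\|_3\le M$ for all $t\in I$.
\end{definition}

Translations and scaling preserve these classes, with the same $M$. Unless otherwise stated, the positive constants $c$ and $C$ depend only on $M$. Since $\P$ is bounded on $L^3$, every $u\in\NM(I)$ satisfies, for Schwartz fields $\varphi$,
\begin{equation}\label{lip}
\Big|\int(u(t)-u(t'))\cdot\varphi\,dx\Big|\le C|t-t'|\,\big(\|\Delta\varphi\|_{3/2}+\|\nabla\varphi\|_3\big).
\end{equation}

The first lemma combines Calder\'on's idea of subtracting a regular flow \cite{calderon} with Leray's epochs of regularity \cite{leray}. It appears in nearly this form in \cite[Section 3]{tao}.

\begin{lemma}\label{lem:energy}
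Let $I$ be a compact interval and $u\in\NM(I)$. Then
\begin{equation}\label{speed}
\int_I\|u(t)\|_6^2\,dt\le C|I|^{1/2}.
\end{equation}
Moreover, for all $t$ in some subinterval of length $c|I|$, the field $u(t)$ extends holomorphically to $\{z\in\C^3:|\im z|<c|I|^{1/2}\}$ and is bounded there by $C|I|^{-1/2}$.
\end{lemma}

\begin{proof}
By scaling we may take $I=[0,1]$. Put $v=e^{t\Delta}u(0)$ and $w=u-v$, so that $\|v(t)\|_6\le Ct^{-1/4}$. The field $w$ is divergence-free, vanishes at $t=0$, and solves the heat equation with source $-\P\nabla\cdot(u\otimes u)$, where $u\otimes u\in L^\infty(I;L^2)$. Hence $w\in C(I;L^2)\cap L^2(I;H^1)$ and the linear energy identity holds. As $\int u_jw_i\partial_jw_i\,dx=0$, it gives
$$
\int_0^1\|\nabla w\|_2^2\,dt\le\int_0^1\!\!\int u_jv_i\,\partial_jw_i\,dx\,dt\le M\int_0^1\|v\|_6\|\nabla w\|_2\,dt .
$$
Thus $\int_0^1\|\nabla w\|_2^2\,dt\le C$, and Sobolev's inequality yields \eqref{speed}.

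In particular $\|u(t_*)\|_6\le N$ for some $t_*\in[0,1/2]$, where $N$ depends only on $M$. Increase $N$ so that the time $\tau$ in Proposition \ref{prop:local} is at most $1/2$. That proposition gives the second assertion on $[t_*+\tau/2,t_*+\tau]$.
\end{proof}

The second lemma is a version of Serrin's interior estimate \cite{serrin}.

\begin{lemma}\label{lem:deriv}
If $u\in\NM([t_0-1,t_0])$ and $|u|\le A$ on $B(x_0,1)\times[t_0-1,t_0]$, then $|\nabla^ku(x_0,t_0)|\le C(k,A,M)$ for every $k$.
\end{lemma}

\begin{proof}
Let $B_j=B(x_0,2^{-j})$ and $I_j=[t_0-2^{-j},t_0]$. We show by induction that $u$ is bounded in $L^\infty(I_j;C^{j/2}(B_j))$ in terms of $j$, $A$ and $M$. The case $j=0$ is the hypothesis. Assume the bound for $j$, and take a smooth cutoff $\chi$ supported in $B_j$ and equal to $1$ near $B_{j+1}$. Use \eqref{duhamel} with $t'=t_0-2^{-j}$, splitting $u\otimes u$ into $\chi\,u\otimes u$ and $(1-\chi)\,u\otimes u$. On $B_{j+1}\times I_{j+1}$, all space derivatives of the linear term and of the term containing $1-\chi$ are bounded, by \eqref{kernel} and $\|u\|_3\le M$. The term containing $\chi$ gains half a derivative, because \eqref{kernel} and $\int\nabla K_s\,dy=0$ imply
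\[
\|K_s*f\|_{C^{(j+1)/2}}\le C_j\,s^{-3/4}\|f\|_{C^{j/2}},\qquad 0<s\le1 .\qedhere
\]
\end{proof}

\section{Propagation of concentration}\label{sec:conc}

\subsection{Statement of the result}
The following theorem will play the part of an $\varepsilon$-regularity criterion. Its hypothesis involves only averages at a fixed scale, so it can be verified by weak convergence.

\begin{thm}[Pointwise bounds from averages]\label{thm:conc}
There are $\ell,\sigma,R_0>0$, depending only on $M$, with the following property. If $u\in\NM([t_0-1,t_0])$ and
\begin{equation}\label{hyp}
|e^{\sigma\Delta}u(t)|\le\frac1{2\ell}\quad\text{on }B(x_0,R_0)\text{ for all }t\in[t_0-1,t_0],
\end{equation}
then $|u(x_0,t_0)|\le1/\ell$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:conc}}
We need to know that a peak of height $1/r$ was already present a time of order $r^2$ earlier, and that it contributes an amount of order $r$ to the integral in \eqref{speed}.

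\begin{lemma}\label{lem:peak}
There are $\eta\in(0,1)$ and $\kappa>0$, depending only on $M$, such that the following holds. Let $r>0$, $t_2=t_1-\eta r^2$ and $u\in\NM([t_2,t_1])$. Assume that $|u(x_1,t_1)|=1/r$ and that $|u|\le2/r$ on $B(x_1,r/2)\times[t_2,t_1]$. Then
\begin{gather}
\big|\big(e^{s\Delta}u(t_1-s)\big)(x_1)\big|\ge\frac3{4r}\qquad\text{for }0<s\le\eta r^2,\label{peak1}\\
\sup_{B(x_1,r/2)}|u(t_2)|\ge\frac1{2r},\label{peak2}\\
\int_{t_2}^{t_1}\|u(t)\|_6^2\,dt\ge\kappa r .\label{peak3}
\end{gather}
\end{lemma}

We first deduce the theorem. Take $x_0=0$ and $t_0=1$. By Lemma \ref{lem:energy} we can fix $\ell=\ell(M)$ so small that $|u|<1/\ell$ on $\R^3\times[a,a+\ell^2]$ for some interval $[a,a+\ell^2]\subset[0,1]$. Set $\sigma=\eta\ell^2/16$ and
$$
d(x,t)=\min\Big\{\ell,\ \ \ell-|x|+\frac4\kappa\int_t^1\|u(s)\|_6^2\,ds\Big\}.
$$
This function is continuous, $1$-Lipschitz in $x$ and nonincreasing in $t$. By \eqref{speed}, it is negative outside a ball $B(0,R_0)$ with $R_0=R_0(M)$.

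Suppose that $|u(0,1)|>1/\ell$. The product $d\,|u|$ then exceeds $1$ at $(0,1)$, and it is less than $1$ for $t\in[a,a+\ell^2]$. By compactness there are a first time $t_1>a+\ell^2$ and a point $x_1\in B(0,R_0)$ at which it equals $1$, and we have
\begin{equation}\label{first}
d\,|u|\le1\quad\text{on }\R^3\times[a,t_1].
\end{equation}
Let $r=d(x_1,t_1)\in(0,\ell]$ and $t_2=t_1-\eta r^2>a$. On $B(x_1,r/2)\times[t_2,t_1]$ we have $d\ge r/2$, hence $|u|\le2/r$. So Lemma \ref{lem:peak} applies, and there are two cases.

If $r\le\ell/4$, then \eqref{peak3} shows that, for $x\in B(x_1,r/2)$,
$$
d(x,t_2)\ge\min\{\ell,\ r/2+4r\}\ge4r .
$$
By \eqref{first}, $|u(t_2)|\le1/(4r)$ on this ball, which contradicts \eqref{peak2}.

If $r>\ell/4$, then $\sigma\le\eta r^2$. Taking $s=\sigma$ in \eqref{peak1} gives a value at least $3/(4\ell)$, which contradicts \eqref{hyp}. This proves Theorem \ref{thm:conc}. \qed

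\begin{proof}[Proof of Lemma \ref{lem:peak}]
By translation and scaling we may assume $(x_1,t_1)=(0,0)$ and $r=1$. Apply \eqref{duhamel} between the times $-s$ and $0$, where $s\le\eta$. Using $|u|\le2$ inside $B(0,1/2)$, $\|u\|_3\le M$ outside, and \eqref{kernel}, we bound the nonlinear term at the origin by
$$
\int_0^s\Big(4\|K_{s'}\|_1+M^2\|K_{s'}\|_{L^3(|y|>1/2)}\Big)\,ds'\le C\sqrt\eta .
$$
For small $\eta$ this is at most $1/4$, which gives \eqref{peak1}. Taking $s=\eta$ in \eqref{peak1}, we find
$$
\frac34\le\sup_{B(0,1/2)}|u(-\eta)|+M\|G_\eta\|_{L^{3/2}(|y|>1/2)} .
$$
The last term is also at most $1/4$ for small $\eta$, and \eqref{peak2} follows. Finally, \eqref{peak1} and H\"older's inequality give $3/4\le Cs^{-1/4}\|u(-s)\|_6$ for $0<s\le\eta$. Squaring and integrating, we obtain \eqref{peak3} with $\kappa=c\,\eta^{3/2}$.
\end{proof}

\section{Backward uniqueness}\label{sec:bu}

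\subsection{Notation and statement of the result}
Fix a unit vector $\nu$ and let $H=\{x\in\R^3:x\cdot\nu>0\}$. We call a vector field $f(x,t)$ \emph{regular} on a set if $f$, $\partial_tf$ and all their space derivatives are continuous there.

\begin{thm}[Backward uniqueness in a half-space]\label{thm:bu}
Let $f$ be regular on $H\times[0,T]$, with $f$ and $\nabla f$ bounded. Suppose that, for some constant $\Lambda$,
$$
|\partial_tf-\Delta f|\le\Lambda\,(|f|+|\nabla f|)\qquad\text{and}\qquad f(\cdot,T)=0 .
$$
Then $f=0$ on $H\times[0,T]$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:bu}}
For $\gamma\ge32$ and $\rho\ge1$, define on $\R^3\times[0,T]$
$$
\phi(x,t)=h(t)\,\big(\rho^2-|x-\rho\nu|^2\big),\qquad h(t)=e^{-\gamma T}(e^{\gamma t}-1).
$$
We shall use that
\begin{equation}\label{h}
0\le h\le1,\qquad \gamma h\le h'\le\gamma,\qquad h''=\gamma h',\qquad D^2\phi=-2h\,\mathrm{Id}.
\end{equation}
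The set $\{\phi\ge1\}$ is a compact subset of $H\times(0,T]$, and on it $|x-\rho\nu|<\rho$.

\begin{lemma}\label{lem:carleman}
If $g$ is regular on $\R^3\times[0,T]$, is supported in $\{\phi\ge1\}$ and vanishes at $t=T$, then
$$
\gamma\iint e^{2\phi}\big(|g|^2+|\nabla g|^2\big)\le26\iint e^{2\phi}|\partial_tg-\Delta g|^2 .
$$
\end{lemma}

Let us admit the lemma for the moment, and fix $\gamma=32+52\Lambda^2$. In the rest of this proof $C$ may depend on $f$, $\Lambda$ and $T$, but not on $\rho$. Take a smooth function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and let $g=\chi(\phi)f$, extended by zero.

Where $\phi>2$ we have $g=f$, so $|\partial_tg-\Delta g|^2\le2\Lambda^2(|g|^2+|\nabla g|^2)$. The set where $1\le\phi\le2$ has measure at most $C\rho^3$. On it $e^\phi\le e^2$ and $|\partial_t\phi|+|\nabla\phi|^2+|\Delta\phi|\le C\rho^2$, so that $|\partial_tg-\Delta g|\le C\rho^2$. The lemma therefore gives
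$$
(\gamma-52\Lambda^2)\iint e^{2\phi}\big(|g|^2+|\nabla g|^2\big)\le C\rho^7 .
$$
Now $\phi=h(t)(2\rho\,x\cdot\nu-|x|^2)$. If $E$ is a compact subset of $H\times(0,T]$, there is thus $\delta>0$ such that $\phi\ge\delta\rho>2$ on $E$ for all large $\rho$. Hence
$$
\iint_E|f|^2\le C\rho^7e^{-2\delta\rho}\longrightarrow0\qquad\text{as }\rho\to\infty .
$$
So $f=0$ for $t>0$, and for $t=0$ by continuity. \qed

\begin{proof}[Proof of Lemma \ref{lem:carleman}]
As usual we set $v=e^\phi g$ and write $e^\phi(\partial_tg-\Delta g)=\cA v+\cS v$, where
$$
\cA=\partial_t+2\nabla\phi\cdot\nabla+\Delta\phi,\qquad \cS=-\Delta-F,\qquad F=\partial_t\phi+|\nabla\phi|^2 .
$$
Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\R^3\times(0,T))$. Since $v$ has compact support and vanishes at $t=0$ and $t=T$, no boundary terms arise, and $\cA$ is skew-symmetric. Put
$$
P=\iint|\cA v+\cS v|^2,\qquad X=\iint F|v|^2,\qquad Y=\iint|\nabla v|^2 .
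$$
On the support of $v$, \eqref{h} gives $F\ge\partial_t\phi\ge\gamma\phi\ge\gamma$, as well as
$$
\partial_tF+2\nabla\phi\cdot\nabla F=\gamma\,\partial_t\phi+\Big(\frac{4h'}h-8h\Big)|\nabla\phi|^2\ge\gamma F .
$$
We also have $\nabla\cA v=\cA\nabla v-4h\nabla v$. By skew-symmetry,
\begin{align*}
P&\ge2\langle\cA v,\cS v\rangle=2\langle\nabla\cA v,\nabla v\rangle-2\langle\cA v,Fv\rangle\\
&=-8\iint h|\nabla v|^2+\iint(\partial_tF+2\nabla\phi\cdot\nabla F)|v|^2\ \ge\ \gamma X-8Y .
\end{align*}
On the other hand,
$$
Y-X=\langle\cS v,v\rangle=\langle\cA v+\cS v,v\rangle\le\frac P\gamma+\gamma\iint|v|^2\le\frac P\gamma+X .
$$
Together these give $(\gamma-16)X\le(1+8/\gamma)P$. Since $\gamma\ge32$, we obtain $X\le4P/\gamma$, and then $Y\le9P/\gamma$. It remains to note that $e^{2\phi}(|g|^2+|\nabla g|^2)\le2|\nabla v|^2+2F|v|^2$.
\end{proof}

\begin{remark}
The weight is concave in $x$, which is the unfavourable sign. However, its Hessian is bounded independently of $\rho$, so the convexity of $h$ compensates for it, while its slope near the origin grows like $\rho$. Product weights vanishing at one end of the time interval are already used in \cite{ess,ess2}. A quadratic weight vanishing at the ends of a fixed space interval is used in control theory in \cite{de}.
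\end{remark}

\section{The endpoint regularity criterion}\label{sec:main}

\subsection{Statement of the main result}

\begin{thm}[Endpoint regularity criterion]\label{thm:main}
Let $u_0\in L^3(\R^3)$ be divergence-free. If
$$
\sup_{0\le t<T^*(u_0)}\|NS(u_0)(t)\|_{L^3(\R^3)}<\infty,
$$
then $T^*(u_0)=+\infty$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}
Let $M>0$ bound the supremum above.

\begin{definition}
A weakly continuous map $U:[-4,0]\to L^3$ is an \emph{$M$-limit} if there are $u_n\in\NM([-4,0))$ such that, for every $\varphi\in L^{3/2}$,
$$
\int u_n(t)\cdot\varphi\,dx\longrightarrow\int U(t)\cdot\varphi\,dx\qquad\text{uniformly in }t\in[-4,0).
$$
\end{definition}

An $M$-limit is divergence-free, is bounded by $M$ in $L^3$, and satisfies \eqref{lip}. We shall prove the following three statements.

\begin{prop}[Existence of a nonzero limit]\label{prop:exist}
If $T^*(u_0)<\infty$, there is an $M$-limit $U$ with $U(0)=0$ which does not vanish identically on $[-2,0]$.
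\end{prop}

\begin{prop}[Regularity far from the origin]\label{prop:far}
For every $M$-limit $U$ there is $R$ such that, on $\{|x|>R\}\times[-2,0]$, each $\nabla^kU$, $k\ge0$, is bounded and continuous, and $\Omega=\nabla\times U$ is regular and satisfies
\begin{equation}\label{vort}
\partial_t\Omega-\Delta\Omega=\Omega\cdot\nabla U-U\cdot\nabla\Omega .
\end{equation}
\end{prop}

\begin{prop}[Rigidity]\label{prop:rigid}
An $M$-limit with $U(0)=0$ vanishes identically on $[-2,0]$.
\end{prop}

The first and the third are incompatible unless $T^*(u_0)=+\infty$, so the theorem follows. The second is a step towards the third. \qed

\medskip

Theorem \ref{thm:conc} enters as follows. The functions $e^{\sigma\Delta}u_n(t)$ are uniformly Lipschitz in $x$, and at each $x$ they converge to $e^{\sigma\Delta}U(t)$ uniformly in $t$. They therefore converge uniformly on bounded subsets of $\R^3\times[-4,0)$. Consequently, if $E\subset\R^3$ is bounded, $t_*\in[-3,0)$, and $|e^{\sigma\Delta}U(t)|\le1/(4\ell)$ within distance $R_0$ of $E$ for all $t\ge t_*-1$, then
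\begin{equation}\label{stab}
|u_n|\le1/\ell\quad\text{on }E\times[t_*,0)\quad\text{for all large }n .
\end{equation}

\subsection{Proof of Proposition \ref{prop:exist}}
Write $u=NS(u_0)$ and $T^*=T^*(u_0)$. The solution is unbounded on $\R^3\times(T^*-\delta,T^*)$ for every small $\delta>0$. Otherwise $\|u(t)\|_6$ would stay bounded as $t\nearrow T^*$, and Proposition \ref{prop:local} would continue $u$ past $T^*$. Take positive $\lambda_n\to0$ with $4\lambda_n^2<T^*$. We can then choose points $y_n$ such that
$$
u_n(x,t):=\lambda_nu(y_n+\lambda_nx,\,T^*+\lambda_n^2t)
$$
satisfies
\begin{equation}\label{large}
\sup_{-1<t<0}|u_n(0,t)|\ge n .
\end{equation}
These fields belong to $\NM([-4,0))$. By \eqref{lip} and the $L^3$ bound, $u(t)$ has a weak limit $u(T^*)\in L^3$ as $t\nearrow T^*$, which defines $u_n$ at $t=0$. By \eqref{lip} again, the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence of $u_n(t)$ converges weakly in $L^3$, uniformly in $t\in[-4,0]$, to an $M$-limit $U$.

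For every $r>0$, the integrability of $|u(T^*)|^3$ gives
$$
\int_{B(0,r)}|u_n(x,0)|^3\,dx=\int_{B(y_n,\lambda_nr)}|u(x,T^*)|^3\,dx\longrightarrow0 ,
$$
so $U(0)=0$. If $U$ vanished on $[-2,0]$, then \eqref{stab} with $E=\{0\}$ and $t_*=-1$ would contradict \eqref{large}. \qed

\subsection{Proof of Proposition \ref{prop:far}}
The function $(x,t)\mapsto(e^{\sigma\Delta}U(t))(x)$ belongs to $L^3(\R^3\times[-4,0])$. It is Lipschitz in $x$, and also in $t$ by \eqref{lip} applied to translates of $G_\sigma$. Hence it tends to zero as $|x|\to\infty$, uniformly in $t$. For $R$ large, \eqref{stab} thus holds with $t_*=-3$ for every bounded $E\subset\{|x|>R-1\}$. By Lemma \ref{lem:deriv}, for every bounded $E\subset\{|x|>R\}$ and all large $n$,
$$
|\nabla^ku_n|\le C_k\quad\text{on }E\times[-2,0),\qquad k\ge0,
$$
with constants independent of $E$ and $n$.

For each $t\in[-2,0)$, the weak convergence of $u_n(t)$ to $U(t)$ therefore improves to convergence in $C^k_{\rm loc}(\{|x|>R\})$ for every $k$. So $U$ obeys the same bounds, also at $t=0$ by weak continuity. In the same way, the weak continuity of $U$ improves to continuity in $C^k_{\rm loc}(\{|x|>R\})$ on $[-2,0]$. Dominated convergence in the vorticity equation of $u_n$, integrated in time, now gives
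$$
\Omega(t)-\Omega(-2)=\int_{-2}^t\big(\Delta\Omega+\Omega\cdot\nabla U-U\cdot\nabla\Omega\big)\,ds\qquad\text{for }|x|>R .
$$
The integrand and all its space derivatives are continuous. Hence $\Omega$ is regular and \eqref{vort} holds. \qed

\subsection{Proof of Proposition \ref{prop:rigid}}
We have $\Omega(0)=0$. By Proposition \ref{prop:far}, Theorem \ref{thm:bu} applies to $\Omega$ after a translation, and shows that $\Omega=0$ on $\{x\cdot\nu>R\}\times[-2,0]$.

Let $I\subset(-2,0)$ be a compact interval of positive length. Lemma \ref{lem:energy} provides $t_n\in I$ such that the fields $u_n(t_n)$ are holomorphic and uniformly bounded on a complex strip independent of $n$. Along a subsequence $t_n\to t\in I$, and then $u_n(t_n)\rightharpoonup U(t)$. By Montel's theorem $U(t)$ is real analytic on $\R^3$. Its curl vanishes on a half-space, hence everywhere. Being also divergence-free, $U(t)$ is harmonic, and since it lies in $L^3$ it is zero.

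Thus $U(t)=0$ for a dense set of times in $[-2,0]$, and for all of them by weak continuity. \qed

\appendix
\section{A local existence result}

The following statement is classical; see Gruji\'c and Kukavica \cite{gk} for analyticity with data in $L^p$. We include a proof, by the parameter trick of Masuda and Angenent (see \cite{angenent}).

\begin{prop}\label{prop:local}
There are absolute constants $c_0,C_0>0$ with the following property. Let $a\in L^6$ be divergence-free with $\|a\|_6\le N$, and let $\tau=c_0N^{-4}$. Then \eqref{duhamel} has a unique solution $u\in L^\infty([0,\tau];L^6)$ with initial value $a$. For $0<t\le\tau$, the field $u(t)$ extends holomorphically to $\{z\in\C^3:|\im z|<t/\sqrt\tau\}$ and is bounded there by $C_0Nt^{-1/4}$. If also $a\in L^3$, then $u\in C([0,\tau];L^3)$.
\end{prop}

\begin{proof}
Here $C$ is absolute. By scaling we may take $\tau=1$, so that $N=c_0^{1/4}$ is small. For $z\in\C^3$ with $|\im z|<1$ and $0<s\le1$, set
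$$
G^z_s=G_s(\cdot+sz),\qquad K^z_s=G_{s/2}(\cdot+sz)*K_{s/2}.
$$
These kernels are holomorphic in $z$. Since $|G_s(y+i\xi)|=e^{|\xi|^2/4s}G_s(y)$ for real $y$ and $\xi$, they satisfy, uniformly in $z$,
$$
\|G^z_s\|_1+s^{1/4}\|G^z_s\|_{6/5}+s^{1/2}\|K^z_s\|_1+s^{3/4}\|K^z_s\|_{6/5}\le C .
$$
Consider the equation
$$
v(t)=G^z_t*a-\int_0^tK^z_{t-s}*(v\otimes v)(s)\,ds
$$
in the norm $\|v\|=\sup_{0<t\le1}\big(\|v(t)\|_6+t^{1/4}\|v(t)\|_\infty\big)$. The first term has norm at most $CN$. The bilinear term is bounded, by Young's inequality and $\|(v\otimes v')(s)\|_6\le s^{-1/4}\|v\|\,\|v'\|$. For small $c_0$, the Picard iterates therefore converge, uniformly in $z$, to a solution $v^z$ with $\|v^z\|\le C_0N$. At each $(x,t)$ the iterates are holomorphic in $z$, and hence so is $v^z(x,t)$.

The field $u=v^0$ solves \eqref{duhamel}. For real $z$, a change of variables in each iterate shows that $v^z(x,t)=u(x+tz,t)$. So $z\mapsto v^{z/t}(0,t)$ is the required extension of $u(t)$.

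Uniqueness follows from $\|K_s*f\|_6\le Cs^{-3/4}\|f\|_3$. The last assertion follows from $\|K_s*f\|_3\le Cs^{-1/2}\|f\|_3$, since $u\otimes u$ is bounded in $L^3$.
\end{proof}

\end{document}
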